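# Short unimodular equations and non-nilpotent unimodularly closed groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finitely generated torsion-free solvable or linear group is nilpotent as soon as it contains a solution to each equation $x^2ax^{-1}=b$. This strengthens a theorem of Klyachko, Mikheenko, and Olshanskii, which requires all unimodular equations to have solutions. We extend their theorem to residually finite elementary amenable groups, and we show that it fails both for arbitrary elementary amenable groups and for finitely presented groups. For Lie algebras over uncountable fields, we replace solvability of the algebra with an arbitrary nontrivial identity.

## 1. Introduction

An equation $g_1x^{\varepsilon_1}\cdots g_\ell x^{\varepsilon_\ell}=1$ over a group $G$, where $g_i\in G$ and $\varepsilon_i=\pm1$, has *length* $\ell$. It is *unimodular* if $\sum\varepsilon_i=\pm1$. Following [KMO26], we say that $G$ is *unimodularly closed* if all unimodular equations over $G$ have solutions in $G$ itself. Nilpotent groups have this property [Sh67], and Klyachko, Mikheenko, and Olshanskii found a converse.

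Recall that a group is *hyper-(abelian or finite)* if all its nontrivial quotients have nontrivial abelian or finite normal subgroups. Solvable groups are examples.

**Theorem KMO** [KMO26]. *A finitely generated unimodularly closed group which is linear or hyper-(abelian or finite) is nilpotent.*

Two questions arise:

- how many equations are really needed?
- how far can the class of groups be enlarged?

The length of a unimodular equation is odd, and equations of length one are always solvable. So the first meaningful length is three. After an inversion and a cyclic permutation, a unimodular equation of length three reads $xg_1xg_2x^{-1}g_3=1$, and the substitution $x\mapsto xg_1^{-1}$ brings it to the form
$$x^2ax^{-1}=b.$$
We call $G$ *3-closed* if this equation has a solution in $G$ for all $a,b\in G$. In Section 2, we prove that

> *a finitely generated 3-closed group which is linear or hyper-(abelian or finite) is finite-by-nilpotent; in particular, if it is torsion-free, then it is nilpotent.*

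The finite normal subgroup cannot be removed, even if three is replaced by any larger bound.

For the second question, the natural next class is that of *elementary amenable* groups. This is the smallest class containing all finite and abelian groups and closed under subgroups, quotients, extensions, and directed unions. In Section 3, we show that

> *a finitely generated elementary amenable group which is residually finite or residually solvable is unimodularly closed if and only if it is nilpotent.*

One would like to drop the residual condition, but this is impossible. The result of Section 4 is that

> *there exists a finitely generated non-nilpotent unimodularly closed group which is an extension of a locally finite group by an infinite cyclic group.*

Finitely generated non-nilpotent unimodularly closed groups were first found by Osin (see [KMO26]). His examples come from Golod–Shafarevich presentations with infinitely many relations, one for each equation. This leaves open whether finite presentability forces nilpotency. We answer this in Section 5:

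> *there exists a finitely presented unimodularly closed group containing a non-abelian free subgroup.*

It is also proved in [KMO26] that a finitely generated solvable Lie algebra containing solutions to all nonsingular equations is nilpotent. In Section 6, we show that

> *over an uncountable field, this holds for every finitely generated Lie algebra satisfying a nontrivial identity.*

We do not know whether the last statement is true over countable fields. Nor do we know whether a non-nilpotent unimodularly closed group can be finitely presented and elementary amenable simultaneously. For recent work on solving unimodular equations in solvable *overgroups*, see [M26].

**Notation.** We write $x^y=y^{-1}xy$, $x^{-y}=(x^y)^{-1}$, and $[x,y]=x^{-1}x^y$. The terms of the lower central, upper central, and derived series are $\gamma_i(G)$, $Z_i(G)$, and $G^{(i)}$. The free group with basis $X$ is $F(X)$. Linear groups are linear over a field. The classical theorems of Baer, Malcev, Zassenhaus, and Jordan–Schur are used by name.

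## 2. Equations of length three

Call an element $v\ne1$ of a group *bad* if $vv^g=v^h$ for some elements $g,h$ of that group. As in [KMO26], we exploit the fact that surjective mappings of a finite set to itself are injective.

**Lemma 1.** *Let $G$ be 3-closed. Then residually finite quotients of finite-index subgroups of $G$ have no bad elements, and all finite quotients of $G$ are solvable.*

**Proof.** A finite group is 3-closed if and only if all unimodular words of length three define bijections on it. Injectivity passes to subgroups and surjectivity passes to quotients. Hence all sections of finite quotients of $G$ are 3-closed. These sections have no bad elements, because the bijection $x\mapsto xx^gx^{-h}$ fixes $1$.

A finite quotient of a finite-index subgroup of $G$ is such a section, and a bad element stays bad in any quotient where it survives. This gives the first assertion.

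By Thompson's classification of minimal simple groups [Th68], a finite non-solvable group has one of the following sections: $\mathrm{PSL}_2(2^p)$; $\mathrm{PSL}_2(q)$ with $q$ odd; $\mathrm{PSL}_3(3)$; $\mathrm{Sz}(2^p)$. These groups contain $S_3$, $A_4$, $A_4$, and the Frobenius group of order 20, respectively. Elements of order three in $S_3$, of order two in $A_4$, and of order five in the Frobenius group are bad. ∎

**Lemma 2.** *If $\lambda$ is a unit of infinite order in a finitely generated commutative domain $R$, then $1+\lambda^i-\lambda^j$ is a non-unit for some integers $i,j$.*

**Proof.** In a finitely generated domain of characteristic zero, the equation $u+v=1$ has only finitely many solutions in units [La60]. Applying this to $R[1/2]$, we see that $2-\lambda^j$ is a non-unit for some $j$.

In characteristic $p$, the element $\lambda$ is transcendental over $\mathbb F_p$. So all but finitely many $\zeta\in\overline{\mathbb F}_p$ are images of $\lambda$ under homomorphisms $R\to\overline{\mathbb F}_p$. Take for $\zeta$ a generator of the multiplicative group of a sufficiently large finite field. Then $1+\zeta=\zeta^j$ for some $j$, and $1+\lambda-\lambda^j$ is mapped to zero. ∎

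**Groves theorem** ([Gr78]; for this form, see [Bre07, Section 4]). *If a finitely generated solvable group is not virtually nilpotent, then some finite-index subgroup has a homomorphism to the affine group $K\rtimes K^*$ of a field $K$ whose image is not virtually nilpotent.*

**Theorem 1.** *Let $G$ be a finitely generated group which is linear or hyper-(abelian or finite). Then $G$ is 3-closed if and only if $G/Z_c(G)$ is a finite 3-closed group for some $c$. In this case, $\gamma_{c+1}(G)$ is finite.*

*In particular, if $G$ has no nontrivial finite normal subgroups, then it is 3-closed if and only if it is nilpotent.*

**Proof.** Solutions lift through central extensions: if a word $w$ has exponent sum $\varepsilon=\pm1$ and $w(g)=z$ is central, then $w(gz^{-\varepsilon})=1$. This proves the "if" part.

Now let $G$ be 3-closed. If $G$ is linear, then it is residually a finite linear group of bounded degree (Malcev). These finite groups are solvable by Lemma 1, and their derived lengths are bounded (Zassenhaus). So $G$ is solvable. Thus $G$ is hyper-(abelian or finite) in either case.

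*The group $G$ is virtually nilpotent.* Suppose not. Finitely generated virtually nilpotent groups are finitely presented. By Zorn's lemma, $G$ therefore has a quotient which is not virtually nilpotent, while all its proper quotients are. This quotient has a nontrivial finite or abelian normal subgroup, so it is virtually solvable. By the Groves theorem, a finite-index subgroup of $G$ maps onto a group $H\subseteq K\rtimes K^*$ which is not virtually nilpotent.

Let $A=H\cap K$, let $\Lambda$ be the image of $H$ in $K^*$, and let $R\subseteq K$ be the ring generated by $\Lambda$. Then $A\ne0$, and $\Lambda$ is an infinite finitely generated abelian group. Since $\Lambda$ is finitely presented, $A$ is a finitely generated $R$-module.

By Lemma 2, there are $\mu,\nu\in\Lambda$ such that $1+\mu-\nu$ lies in a maximal ideal $\mathfrak m$ of $R$. The module $A/\mathfrak mA$ is finite. It is nonzero by Nakayama's lemma, since $A$ is a torsion-free $R$-module. The group $H/\mathfrak mA$ is finitely generated and finite-by-abelian, hence residually finite. But all nonzero elements of $A/\mathfrak mA$ are bad in it, contrary to Lemma 1.

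*Some $Z_c(G)$ has finite index.* Take a torsion-free nilpotent normal subgroup $N$ of finite index, and let $A$ now be the quotient of $N/[N,N]$ by its torsion subgroup. Each $g\in G$ acts on $A$ as an operator of finite order. If this operator is nontrivial and has eigenvalues $\zeta_i$, then
$$|\det(2-g)|=\prod|2-\zeta_i|>1.$$
For a prime $p$ dividing this determinant, there is a nontrivial $v\in A/pA$ with $v^g=v^2$. This is a bad element in a finite quotient of $G$, which is impossible.

So $G$ acts trivially on $A$. It then acts trivially on each $(\gamma_i(N)/\gamma_{i+1}(N))\otimes\mathbb Q$, which is a quotient of a tensor power of $A\otimes\mathbb Q$. Hence the isolators of the subgroups $\gamma_i(N)$ in $N$ form a $G$-central series from $N$ to $\{1\}$. Thus $N\subseteq Z_c(G)$ for some $c$, and $\gamma_{c+1}(G)$ is finite by Baer's theorem. ∎

Theorem 1 reduces Theorem KMO to the case of finite groups. For these, no bound on the length suffices.

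**Example.** Let $p>\ell$ be an odd prime, and let $w$ be a unimodular word of length at most $\ell$ over the dihedral group of order $2p$. Choose $g$ such that $w(g)$ is a rotation. For all rotations $v$, we have $w(gv)=w(g)v^m$, where $m$ is odd and $|m|\le\ell$. So $w(x)=1$ has a solution, although the group is not nilpotent.

## 3. Elementary amenable groups

We use the following hierarchy [KLM88, Section 3]. Let $\mathcal X_0$ consist of the trivial group. Let $\mathcal X_{\alpha+1}$ consist of the groups $H$ having a normal subgroup $N$ such that $H/N$ is finitely generated and virtually abelian, and all finitely generated subgroups of $N$ lie in $\mathcal X_\alpha$. At limit ordinals, take unions. Then every elementary amenable group lies in some $\mathcal X_\alpha$.

**Theorem 2.** *Let $G$ be a finitely generated elementary amenable group.*

1. *If $G$ is 3-closed, then $\gamma_c(G)=\gamma_{c+1}(G)$ for some $c$.*
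2. *If $G$ is unimodularly closed, then this subgroup $\gamma_c(G)$ has no nontrivial abelian or finite quotients.*

**Proof.** By Theorem 1, each $G/G^{(k)}$ is finite-by-nilpotent, so its lower central series stabilises. Hence there is a smallest normal subgroup $G_k\supseteq G^{(k)}$ with nilpotent quotient. By minimality, $G_k=G^{(k)}G_j$ for $j\ge k$. In other words,
$$G_k/G_j=(G/G_j)^{(k)}\qquad(j\ge k).\tag{1}$$

Call a subgroup $H\subseteq G$ *thick* if there is $k$ such that $HG_j\supseteq G_k$ for all $j$. We need two observations about such $H$ and $k$.

- *$H$ contains a finitely generated thick subgroup.* The group $G_k/G_{k+1}$ is a subgroup of a finitely generated nilpotent group. So it is generated by the images of finitely many elements of $H\cap G_k$. By (1), for each $j>k$, these elements generate the nilpotent group $G_k/G_j$ modulo its commutator subgroup. Hence they generate $G_k/G_j$.

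- *If $N\triangleleft H$ and $H/N$ is virtually abelian, then $N$ is thick.* The nilpotent quotients of $H/N$ have derived length at most some $e$. One of them is $HG_j/NG_j$, so $NG_j\supseteq G^{(k+e)}G_j\supseteq G_{k+e}$ for all $j$.

The group $G$ is thick. Take the least $\alpha$ such that $\mathcal X_\alpha$ contains a thick subgroup. It is not a limit ordinal, and by the two observations it is not a successor. So the trivial subgroup is thick, which means that $G_k=G_{k+1}=\dots$ for some $k$. Then $G/G_k$ is the largest nilpotent quotient of $G$, and the first assertion follows.

Let $G$ be unimodularly closed, and put $P=\gamma_c(G)$. The solvable group $G/[P,P]$ is nilpotent by Theorem KMO, so $P=[P,P]$. A unimodular equation over $P$ becomes $x^{\pm1}=1$ modulo $P$, so all its solutions in $G$ lie in $P$. Thus $P$ is unimodularly closed. Its finite quotients are nilpotent by Theorem KMO and are perfect, so they are trivial. ∎

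**Corollary.** *Let $G$ be finitely generated and elementary amenable. If $G$ is residually finite or residually solvable, then it is unimodularly closed if and only if it is nilpotent. If $G$ is residually nilpotent, then it is 3-closed if and only if it is nilpotent.*

## 4. A (locally finite)-by-cyclic counterexample

We impose relations step by step, making ever longer segments of a sequence of conjugates generate finite groups. This scheme is familiar from [OOS09]. The difficulty is to solve an equation at each step while leaving room for the next step. We use two known results.

**Gerstenhaber–Rothaus theorem** [GR62]. *A system of $n$ equations in $n$ unknowns over a compact connected Lie group has a solution in this group if its matrix of exponent sums is nonsingular.*

**Strong approximation theorem** ([We84], [No87]; a weak form). *Let $\mathcal O\subset\mathbb C$ be a finitely generated ring, and let $J\subseteq\mathrm{SL}_N(\mathcal O)$ be a finitely generated group which is Zariski dense in $\mathrm{SL}_N(\mathbb C)$. Then, for some prime $p$, there is a ring homomorphism $\mathcal O\to\mathbb F_p$ which maps $J$ onto $\mathrm{SL}_N(\mathbb F_p)$.*

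Let $Q$ be a finite non-abelian simple group, realised as an irreducible group of unitary $n\times n$ matrices. Let $V$ be the space of all $n\times n$ matrices with the Hermitian form $\operatorname{tr}(uv^*)$. The action $v\mapsto gvh^{-1}$ embeds $Q\times Q$ into $\mathrm{SU}(V)$.

For $\lambda\in\mathbb C^*$, let $z_\lambda\in\mathrm{GL}(V)$ multiply the identity matrix by $\lambda$ and fix its orthogonal complement pointwise. This operator commutes with the diagonal subgroup of $Q\times Q$, and it is unitary if $|\lambda|=1$.

**Lemma 3.** *Each infinite set $\Lambda\subseteq\mathbb C^*$ has a finite subset $\Lambda_0$ such that the groups $(Q\times Q)^{z_\lambda}$, $\lambda\in\Lambda_0$, generate a Zariski dense subgroup of $\mathrm{SL}(V)$.*

**Proof.** Let $J$ be generated by these groups for all $\lambda\in\Lambda$. Since $\Lambda$ is Zariski dense in $\mathbb C^*$, the closure $\overline J$ contains $(Q\times Q)^{z_\lambda}$ for every $\lambda\in\mathbb C^*$. So $\overline J$ is normalised by $Q\times Q$ and by all $z_\lambda$. The Lie algebra $\mathfrak n$ of its normaliser in $\mathrm{GL}(V)$ therefore contains the orthogonal projections $p_g$ onto the lines $\mathbb Cg$, $g\in Q$.

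These lines span $V$, by irreducibility. The elements with nonzero trace form a normal subset of $Q$ larger than $\{1\}$, so they generate $Q$. Hence the graph on $Q$ in which non-orthogonal elements are joined is connected. Thus, for each proper nonzero subspace $U$ spanned by elements of $Q$, some $g\in Q$ lies neither in $U$ nor in $U^\perp$.

Suppose that $\mathfrak n$ contains $\mathfrak{gl}(U)$, acting as zero on $U^\perp$. This holds when $U$ is one of our lines. Both off-diagonal blocks of $p_g$ with respect to $U\oplus U^\perp$ are nonzero. They lie in $\mathfrak n$, being eigencomponents of $p_g$ for the adjoint action of the projection onto $U$. Together with $\mathfrak{gl}(U)$, they generate $\mathfrak{gl}(U+\mathbb Cg)$. By induction, $\mathfrak n=\mathfrak{gl}(V)$. So $\overline J$ is normal and non-central, that is, $\overline J=\mathrm{SL}(V)$.

Choose a finite $\Lambda_0\subset\Lambda$ for which the closure of the generated group has the largest dimension. The identity component of this closure is the same for all larger finite subsets. So it is normalised by $J$, and it is either $\mathrm{SL}(V)$ or trivial. In the latter case, $J$ is locally finite, hence virtually abelian (Jordan–Schur). This contradicts its density. ∎

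Put $\Phi=F(a_i,b_i\mid i\in\mathbb Z)$ and $\Phi^+=\Phi*F(x_i\mid i\in\mathbb Z)$. Let $t$ be the automorphism increasing all indices by one. We regard a homomorphism $\sigma$ from $\Phi^+$ to a group as the bi-infinite sequence of triples $(\sigma(a_i),\sigma(b_i),\sigma(x_i))$. Similarly, a homomorphism from $\Phi$ is a sequence of pairs. A sequence *satisfies* a set of words if all its shifts kill these words.

Call a finite set $R\subset\Phi^+$ *flexible* if there are a finite non-abelian simple group $Q$ and homomorphisms $\sigma,\sigma'\colon\Phi^+\to Q$ satisfying $R$ such that

- $\sigma(\Phi)=Q$, and $\sigma$ is periodic with period a power of two;
- $\sigma'$ differs from $\sigma$ in only finitely many terms, and $\sigma'|_\Phi\ne\sigma|_\Phi$.

For $R\subset\Phi$, the values on the letters $x_i$ play no role.

**Lemma 4.** *If $R\subset\Phi$ is flexible and the total exponent sum of the letters $x_i$ in $W\in\Phi^+$ is $\pm1$, then $R\cup\{W\}$ is flexible.*

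**Proof.** Let $\rho,\rho'\colon\Phi\to Q$ witness the flexibility of $R$. Choose $\ell$ larger than the period of $\rho$ and such that each word of $R\cup\{W\}$ involves only $\ell$ consecutive indices. After a shift, $\rho$ and $\rho'$ agree outside $[\ell,L-\ell)$, where $L$ is a large power of two.

Let $B$ be the string formed by the terms with indices $0,\dots,L-1$ of the sequence $(\rho,\rho')\colon\Phi\to Q\times Q$. Its entries generate a subgroup properly containing the diagonal. The diagonal is maximal, so they generate $Q\times Q$.

For $|\lambda|=1$, let $B_\lambda$ be the string over $\mathrm{SU}(V)$ obtained by conjugating all entries of $B$ by $z_\lambda$. This does not change the first $\ell$ or the last $\ell$ terms. In a concatenation of strings $B_\lambda$, any $\ell$ consecutive terms therefore either lie in one string or are consecutive terms of $(\rho,\rho)$. So every bi-infinite concatenation satisfies $R$.

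*Solving the equation.* Take a power of two $r>2\ell\dim\mathrm{SU}(V)$. Given $(\lambda_1,\dots,\lambda_r)\in(S^1)^r$, consider the periodic sequence with period $B_{\lambda_1}\cdots B_{\lambda_r}$. We look for $rL$-periodic values $x_i\in\mathrm{SU}(V)$ such that the resulting sequence of triples satisfies $W$.

This is a system of $rL$ equations in $rL$ unknowns. Its matrix is $f(P)$, where $P$ is the cyclic permutation matrix and $f$ is an integer Laurent polynomial with $f(1)=\pm1$. Since $rL$ is a power of two, $P$ is unipotent modulo two, and $\det f(P)$ is odd. So a solution exists by the Gerstenhaber–Rothaus theorem.

*Finding many compatible solutions.* Consider the set of all tuples
$$(\lambda_1,\dots,\lambda_r;\ x_{-\ell},\dots,x_{\ell-1})$$
arising from such solutions. It is semialgebraic and projects onto $(S^1)^r$, so its dimension is at least $r$. By the choice of $r$, its projection to $\mathrm{SU}(V)^{2\ell}$ has an infinite fibre.

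For each point of this fibre, take the terms with indices $0,\dots,rL-1$ of a corresponding solution. We obtain a family $\mathcal B$ of strings of triples, all with the same first $\ell$ terms and the same last $\ell$ terms. Every bi-infinite concatenation of strings from $\mathcal B$ satisfies $R\cup\{W\}$.

Some $\lambda_j$ takes infinitely many values on the fibre. This has two consequences.

- By Lemma 3, the $a$- and $b$-entries of finitely many strings from $\mathcal B$ generate a Zariski dense subgroup of $\mathrm{SL}(V)$.
- Two strings from $\mathcal B$ have $(a,b)$-parts which differ modulo the finite centre of $\mathrm{SL}(V)$. Indeed, $\lambda\mapsto B_\lambda$ is given by Laurent polynomials and is non-constant by Lemma 3, so it takes infinitely many values on any infinite set.

Let $\sigma$ be a periodic concatenation involving all the strings just mentioned. Repeating strings if necessary, we make the period a power of two. Obtain $\sigma'$ by replacing one occurrence of one of the last two strings with the other.

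*Returning to a finite group.* For some generator $g$ of $\Phi$, the matrix $\sigma(g)^{-1}\sigma'(g)$ is not scalar. So it has a nonzero off-diagonal entry or a nonzero difference of diagonal entries; call this number $\delta$. Let $\mathcal O$ be generated by $\delta^{-1}$ and the entries of the finitely many matrices occurring in $\sigma$ and $\sigma'$.

Apply the strong approximation theorem to $\sigma(\Phi)$, and pass to the simple group $\mathrm{PSL}_N(\mathbb F_p)$, where $N=\dim V\ge4$. The images of $\sigma$ and $\sigma'$ witness the flexibility of $R\cup\{W\}$. ∎

**Lemma 5.** *For each flexible $R\subset\Phi^+$, there is $u\in\Phi$ such that the substitution $x_i\mapsto u^{t^i}$ turns $R$ into a flexible subset of $\Phi$.*

**Proof.** Let $\sigma,\sigma'\colon\Phi^+\to Q$ witness the flexibility of $R$. Let $q$ be the period of $\sigma$, and let $I$ be a finite interval outside which $\sigma=\sigma'$. Let $D\subseteq I$ be the nonempty set of positions where $\sigma|_\Phi$ and $\sigma'|_\Phi$ differ. Take a power of two $L>10(q+|I|+\ell)$, where each word of $R$ involves only $\ell$ consecutive indices.

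Obtain $\tau$ from $\sigma$ by repeating the modification $\sigma\to\sigma'$ on each interval $I+jL$, $j\in\mathbb Z$. Obtain $\tau'$ in the same way, but omit $j=0$. Both sequences satisfy $R$ and map $\Phi$ onto $Q$. Let $\Omega$ consist of the $L$ shifts of $\tau$ and all the shifts of $\tau'$.

*The restrictions of different members of $\Omega$ to $\Phi$ have different kernels.* Suppose that $\omega_1|_\Phi=\psi\circ\omega_2|_\Phi$, where $\psi\in\operatorname{Aut}Q$. Each $\omega_i$ is a modification of a shift $\sigma_i$ of $\sigma$. There are $q$ consecutive positions where neither is modified, so $\sigma_1|_\Phi=\psi\circ\sigma_2|_\Phi$ by periodicity.

Hence the set of positions where $\omega_i|_\Phi$ differs from $\sigma_i|_\Phi$ is the same for $i=1,2$. This set is a translate of $D+L\mathbb Z$ or of $D+L(\mathbb Z\setminus\{0\})$, and it determines $\omega_i$. So $\omega_1=\omega_2$.

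Since $Q$ is non-abelian and simple, it follows that
$$\text{any } m \text{ different members of }\Omega\text{ jointly map }\Phi\text{ onto }Q^m.\tag{2}$$
Note also that an element of $\Phi^+$ killed by all shifts of $\tau$ is killed by all but finitely many members of $\Omega$.

Let $\omega_0$ be a shift of $\tau'$. By (2), some $v_1\in\Phi$ is killed by all shifts of $\tau$ but not by $\omega_0$. Only finitely many $\omega\ne\omega_0$ fail to kill $v_1$. By (2) again, some $v_2\in\Phi$ is killed by all of them and satisfies $\omega_0([v_1,v_2])\ne1$. The normal closure of $[v_1,v_2]$ in $\Phi$ is mapped onto $Q$ by $\omega_0$ and is killed by all other members of $\Omega$.

Now use (2) to choose $u\in\Phi$ with $\omega(u)=\omega(x_0)$ for all shifts $\omega$ of $\tau$. This equality then holds for all but finitely many $\omega\in\Omega$. By the previous paragraph, we can correct $u$ at the exceptions one at a time.

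After that, $\tau(u^{t^i})=\tau(x_i)$ and $\tau'(u^{t^i})=\tau'(x_i)$ for all $i$. So $\tau$ and $\tau'$ witness the flexibility of the substituted set. ∎

**Theorem 3.** *There exists a 3-generated unimodularly closed group $M\rtimes\langle t\rangle$, where $t$ has infinite order and $M$ is a nontrivial perfect locally finite group.*

**Proof.** Let $R_0$ be a finite set of defining relators of the alternating group $A_5$ in generators $a_0,b_0$. It is flexible: take a constant sequence of generating pairs, and change one term to $(1,1)$.

Enumerate as $W_1,W_2,\dots$ all words of $\Phi^+$ with total exponent sum $\pm1$ in the $x_i$. Suppose that $R_{n-1}\subset\Phi$ is flexible, with witnessing group $Q$. We enlarge it in two steps.

- The intersection of the kernels of all homomorphisms $F(a_0,b_0,\dots,a_n,b_n)\to Q$ has finite index. Add a finite generating set of this intersection. The same witnesses show that the set remains flexible.
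- By Lemmas 4 and 5, there is $u_n\in\Phi$ such that we can add the word $W_n$, with each $x_i$ replaced by $u_n^{t^i}$, and keep flexibility. Call the result $R_n$.

Let $M$ be the quotient of $\Phi$ by the normal closure of all shifts of $\bigcup R_n$. The group $G=M\rtimes\langle t\rangle$ is generated by $a_0,b_0,t$.

The group $M$ is locally finite by the first step. It is perfect because it is generated by images of $A_5$. It is nontrivial, since otherwise $a_0=b_0=1$ would follow from the shifts of a single $R_n$, contrary to flexibility.

In a unimodular equation over $G$, a substitution $x\mapsto xt^e$ makes the exponent sum of $t$ zero. The equation then reads $W_n=1$ for some $n$, where $x_i=x^{t^i}$. So $u_n$ is a solution. ∎

## 5. A finitely presented counterexample

Our group is the mapping torus of an endomorphism obtained from a Higman embedding. This device was used by Baumslag, Dyer, and Miller [BDM83], and by Olshanskii and Sapir [OS02]. It makes all the equations solvable quite easily, and the main task is to show that the group does not collapse.

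A group is *locally indicable* if each of its nontrivial finitely generated subgroups maps onto $\mathbb Z$. This class is closed under subgroups, extensions, Cartesian products, free products, and directed unions. In particular, every group has a largest locally indicable quotient.

**Brodskii–Howie theorem** [Bro84], [Ho82]. *If $A$ is locally indicable, $F$ is free, and $r\in A*F$ is not conjugate to an element of $A$, then $A$ embeds naturally into a locally indicable quotient of $A*F$ in which $r=1$.*

(If $r$ is conjugate into $F$, kill $F$. Otherwise, apply the cited results to the one-relator product defined by the root of $r$.)

We write $A\operatorname{Wr}K=A^K\rtimes K$ for the Cartesian wreath product, with $f^k(g)=f(gk^{-1})$. We identify $A$ with the constant functions, which commute with $K$. For every subgroup $L\subseteq K$ and homomorphism $\theta\colon L\to A$,
$$\text{there is } y\in A^K\text{ such that }[l,y]=\theta(l)\text{ for all }l\in L.\tag{3}$$
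Indeed, put $y(gl)=\theta(l)$, where $g$ runs over a left transversal of $L$.

Put $d=15$, $F_\infty=F(s_1,s_2,\dots)$, and $F_d=F(s_1,\dots,s_d)$. Define
$$\varphi\colon F_\infty\to F_d,\qquad \varphi(s_n)=\bigl[s_1^{\,s_2^n},s_3\bigr].$$
The next lemma combines Higman's rope trick ([Hi61]; see also [FZ26]) with Mihailova's fibre product [Mi58].

**Lemma 6.** *For each recursively enumerable set $R\subset F_\infty$, there is a finite set $T\subset F_d$ with the following properties.*

a) *The normal closure of $T$ in $F_d$ contains $\varphi(R)$.*

b) *Let $A$ be locally indicable, and let $\alpha\colon F_\infty\to A$ kill $R$. Then there are a locally indicable group $A'\supseteq A$ and a homomorphism $\beta\colon F_d\to A'$ which kills $T$, is injective on $F(s_1,s_2)$, and satisfies $\beta\circ\varphi=\alpha$.*

**Proof.** By Higman's theorem [Hi61] and the two-generator embedding theorem [HNN49], the group $C=\langle s_1,s_2,s_3\mid\varphi(R)\rangle$ embeds into a finitely presented 2-generated group $H$. Take an epimorphism $F_5=F(f_1,\dots,f_5)\to H$ with $f_i\mapsto s_i$ for $i\le3$.

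Let $M\subseteq F_5\times F_5$ consist of the pairs with equal images in $H$. It is finitely generated: take the pairs $(f_i,f_i)$ and $(q,1)$, where $q$ runs over the defining relators of $H$. So
$$K=\langle F_5\times F_5,\ \tau\mid [m,\tau]=1\text{ for } m\in M\rangle$$
is finitely presented with eleven generators. The kernel of the retraction $K\to F_5\times F_5$ killing $\tau$ acts freely on the Bass–Serre tree. It is thus free, and $K$ is locally indicable.

Identify $f_i$ with $(f_i,1)$, and put $E=\langle f_1,f_2,f_3\rangle$. Then $E\cap M$ is the kernel of $E\to C$. By Britton's lemma,
$$L=\langle E,E^\tau\rangle=E*_{E\cap M}E^\tau.$$

Name the generators of $K$ as $s_4,\dots,s_{14}$, and write $y=s_{15}$. Let $T$ consist of the defining relations of $K$ and the relations
$$[f_i,s_j]=1,\qquad f_i^{\,y}=f_is_i,\qquad [f_i^\tau,y]=1\qquad(i,j\le3).$$

a) Suppose that a word $q(s)=q(s_1,s_2,s_3)$ is trivial in $C$. Then $q(f)\in M$. Modulo $T$, the element $q(f)=q(f^\tau)$ commutes with $y$, while $q(f)^y=q(f)q(s)$. Hence $q(s)=1$.

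b) Put $A_1=A\operatorname{Wr}F(s_1,s_2)$. The elements $s_1^{s_2^n}$ form a basis of a free subgroup. By (3), there is a value of $s_3$ in $A_1$ such that $\varphi(s_n)=\alpha(s_n)$ for all $n$. This gives a homomorphism $C\to A_1$.

Hence there is a homomorphism $\theta\colon L\to A_1$ with $f_i\mapsto s_i$ and $f_i^\tau\mapsto1$. By (3) again, there is a value of $y$ in $A'=A_1\operatorname{Wr}K$ for which all relations from $T$ hold. ∎

**Theorem 4.** *There exists a finitely presented unimodularly closed group containing a non-abelian free subgroup.*

**Proof.** *The construction.* Write $\mathbf s=(s_1,\dots,s_d)$. Enumerate effectively, by integers $n>d$, all words
$$W_n(\mathbf s;\,x_0,\dots,x_k),\qquad k=k_n\ge1,$$
with total exponent sum $\pm1$ in the $x_i$. Some of the listed letters may be absent from the word. Let $R$ consist of the elements
$$r_n=W_n\bigl(\varphi^k(\mathbf s);\ \varphi^k(s_n),\varphi^{k-1}(s_n),\dots,s_n\bigr)\in F_\infty.$$
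Take $T$ from Lemma 6, and put
$$G=\langle s_1,\dots,s_d,t\mid T,\ s_i^t=\varphi(s_i)\text{ for } i\le d\rangle.$$

*The group $G$ is unimodularly closed.* In a unimodular equation over $G$, a substitution $x\mapsto xt^e$ makes the exponent sum of $t$ zero. The left-hand side becomes a word in the elements $s_i^{t^j}$ and $x^{t^j}$.

Conjugating by a power of $t$, we arrange that the $s_i^{t^j}$ occur only with $j\ge0$, so that $s_i^{t^j}=\varphi^j(s_i)$. Replacing $x$ with its conjugate by a power of $t$, we arrange that the $x^{t^j}$ occur only with $j\le0$. The equation now has the form
$$W_n\bigl(\mathbf s;\ x,x^{t^{-1}},\dots,x^{t^{-k}}\bigr)=1.$$
Put $x=t\varphi(s_n)t^{-1}$. The conjugate of the left-hand side by $t^{k+1}$ is then $\varphi(r_n)$, which is trivial by Lemma 6a).

*Auxiliary groups.* Introduce letters $s_n^{(j)}$ for $n\ge1$ and $j\in\mathbb Z$. For $g\in F_\infty$, let $g^{(j)}$ be the corresponding word in the letters $s_n^{(j)}$. For $n>d$, put
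$$E_{n,j}=W_n\bigl(\mathbf s^{(j)};\ s_n^{(j)},s_n^{(j+1)},\dots,s_n^{(j+k)}\bigr).$$
Let $h_n$ be the largest $h\in\{0,\dots,k\}$ such that $W_n(1;\,1,\dots,1,x_h,\dots,x_k)$ is nontrivial in the free group. It exists because $h=0$ qualifies, by unimodularity.

For $m\ge0$, consider the group whose generators are the $s_n^{(j)}$, where $j\le m$ if $n\le d$, and $j$ is arbitrary if $n>d$. Its relations are:

1. $s_n^{(j)}=1$ if $n\le d$ and $j\le0$, or if $n>d$ and $j<h_n$;
2. $T^{(j)}=1$ and $\varphi(s_n)^{(j)}=s_n^{(j-1)}$ for all $n\ge1$ and $j\le m$;
3. $E_{n,j}=1$ for all $n>d$ and $j<m$.

Let $P_m$ be its largest locally indicable quotient. Lowering all superscripts by one takes relations to relations, so it defines a homomorphism $\pi\colon P_{m+1}\to P_m$.

We prove the following assertion by induction on $m$.

> *There are integers $h_n(m)\ge m$ such that $P_m=A_m*F(X_m)$, where*
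> $$X_m=\{s_n^{(j)}\mid n>d,\ j\ge h_n(m)\}$$
> *and $A_m$ is generated by all the other generators. Moreover, no $E_{n,m}$ is conjugate in $P_m$ to an element of $A_m$.*

Along the way, we show that the natural mappings $A_m\to A_{m+1}$ are injective.

*The base.* For $m=0$, relations 2 follow from relations 1. So do relations 3, by the maximality of $h_n$. Thus $P_0=F(X_0)$, with $h_n(0)=h_n$ and $A_0=\{1\}$. Also $E_{n,0}\ne1$ by the definition of $h_n$.

*The step.* Let $E'_n$ be a cyclically reduced conjugate of $E_{n,m}$ in the free product of $A_m$ and the infinite cyclic groups generated by the letters of $X_m$. It involves letters of $X_m$, all with lower index $n$. Let $h_n(m+1)-1$ be the largest superscript among them. Then $h_n(m+1)>h_n(m)\ge m$. Put
$$Y_n=\{s_n^{(j)}\mid h_n(m)\le j<h_n(m+1)\},\qquad B=A_m*F\Bigl(\bigcup_{n>d}Y_n\Bigr).$$
Then $P_m=B*F(X_{m+1})$, and $B$ contains all $E'_n$ and all $s_n^{(m)}$.

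To obtain $P_{m+1}$ from $P_m$, we add the generators $\mathbf s^{(m+1)}$, the relations $E'_n=1$, and relations 2 for $j=m+1$, and then take the largest locally indicable quotient. The new relations do not involve $X_{m+1}$. Hence
$$P_{m+1}=A_{m+1}*F(X_{m+1}),$$
where $A_{m+1}$ is the largest locally indicable quotient of $B*F(\mathbf s^{(m+1)})$ satisfying the new relations.

We have $E'_n\in A_m*F(Y_n)$, and the sets $Y_n$ are disjoint. Each $E'_n$ stays cyclically reduced when $A_m$ is enlarged. So we can apply the Brodskii–Howie theorem successively for $n=d+1,d+2,\dots$ and take the union. This gives a locally indicable quotient $\overline B$ of $B$ in which all $E'_n$ are trivial and into which $A_m$ embeds.

Relations 2 and 3 give $r_n^{(m)}=E_{n,m-k}=1$ in $P_m$. Hence the homomorphism $F_\infty\to\overline B$, $s_n\mapsto s_n^{(m)}$, kills $R$. By Lemma 6b), there are values of $\mathbf s^{(m+1)}$ in a locally indicable overgroup of $\overline B$ satisfying relations 2 for $j=m+1$. The group $A_{m+1}$ maps to this overgroup. Therefore $A_m\to A_{m+1}$ is injective, and $s_1^{(m+1)},s_2^{(m+1)}$ form a basis of a free subgroup of $A_{m+1}$.

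It remains to consider $E_{n,m+1}$. The group $\pi(A_{m+1})$ is contained in the subgroup generated by $A_m$ and the letters $s_l^{(j)}\in X_m$ with $j<h_l(m+1)-1$. The element $\pi(E_{n,m+1})=E_{n,m}$ is not conjugate into this subgroup, because $E'_n$ involves the letter $s_n^{(h_n(m+1)-1)}$. So $E_{n,m+1}$ is not conjugate into $A_{m+1}$, and the induction is complete.

*The free subgroup.* In $A=\bigcup A_m$, relations 2 hold for all $j\in\mathbb Z$. Hence there is a homomorphism $G\to A\operatorname{Wr}\mathbb Z$ taking $t$ to the generator of $\mathbb Z$ and $s_i$ to the function $j\mapsto s_i^{(j)}$. Since $s_1^{(1)},s_2^{(1)}$ form a basis of a free subgroup of $A$, the elements $s_1,s_2$ form a basis of a free subgroup of $G$. ∎

## 6. Lie algebras with an identity

An equation over a Lie algebra $L$ is *nonsingular* if it has the form $\mu x+w(x)=0$, where $\mu$ is a nonzero scalar and $w(x)$ belongs to the ideal generated by $L$ in the free product $L*\langle x\rangle$. For example, $f(\operatorname{ad}a)x=b$ is nonsingular for each polynomial $f$ with $f(0)\ne0$.

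**Zelmanov theorem** [Ze17]. *A finitely generated Lie algebra with a nontrivial identity is nilpotent if all iterated commutators of its generators, including the generators themselves, are ad-nilpotent.*

The following lemma is a variant of the main result of [Ze83], which deals with algebraic operators $\operatorname{ad}a$ in characteristic zero.

**Lemma 7.** *Let $L$ be a finitely generated Lie algebra with a nontrivial identity over a field $F$. Suppose that, for all $a,b\in L$, the elements $(\operatorname{ad}a)^ib$, $i\ge0$, span a finite-dimensional space. Then $\dim L<\infty$.*

**Proof.** By linearisation, $L$ satisfies a multilinear identity
$$\sum_{\sigma\in S_n}\alpha_\sigma[y_0,y_{\sigma(1)},\dots,y_{\sigma(n)}]=0,\qquad\alpha_{\mathrm{id}}=1.\tag{4}$$
Filter $L$ by the degree in its generators $e_1,\dots,e_m$. The graded algebra $\operatorname{gr}L$ also satisfies (4). For each iterated commutator $u$ of the generators, some $(\operatorname{ad}u)^je_i$ is a linear combination of the preceding ones, which have lower degree. So there are integers $n(u)$ such that, in $\operatorname{gr}L$,
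$$(\operatorname{ad}u)^{n(u)}e_i=0\qquad(i=1,\dots,m).\tag{5}$$

Let $k\subseteq F$ be the ring generated by the $\alpha_\sigma$. Let $\Lambda=\bigoplus\Lambda_j$ be the Lie $k$-algebra with generators $e_1,\dots,e_m$ defined by identity (4) and relations (5). Each $\Lambda_j$ is a finitely generated $k$-module.

Take a maximal ideal $\mathfrak m$ of $k$. The field $k/\mathfrak m$ is finite; let $p$ be its characteristic. On $\Lambda/\mathfrak m\Lambda$, the operator $(\operatorname{ad}u)^{p^s}$ is a derivation. For large $s$, it kills the generators and is therefore zero.

By the Zelmanov theorem, $\Lambda_j=\mathfrak m\Lambda_j$ for some $j$. By Nakayama's lemma, $\Lambda_j$ is annihilated by a nonzero element of $k$. Since $\operatorname{gr}L$ is a quotient of $\Lambda\otimes_kF$, its component of degree $j$ vanishes, and so do all higher components. ∎

**Theorem 5.** *Let $L$ be a finitely generated Lie algebra with a nontrivial identity over an uncountable field $F$.*

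1. *If all equations $x+[a,x]=b$ have solutions in $L$, then $L$ is finite-dimensional. If, in addition, $F$ is algebraically closed, then $L$ is nilpotent.*
2. *The algebra $L$ is nilpotent if and only if all nonsingular equations over $L$ have solutions in $L$.*

**Proof.** Suppose that all equations $x+[a,x]=b$ are solvable. We use Amitsur's cardinality argument [Am56]. Fix $a\in L$, and make $L$ an $F[T]$-module with $T$ acting as $\operatorname{ad}a$. Let $\overline L$ be its quotient by the torsion submodule.

Each operator $1+\lambda T$, $\lambda\in F$, is surjective on $L$, hence bijective on $\overline L$. For $0\ne v\in\overline L$, the uncountably many vectors $(1+\lambda T)^{-1}v$ would be linearly independent. But the dimension of $L$ is at most countable. So $\overline L=0$, and $\dim L<\infty$ by Lemma 7.

Write the characteristic polynomial of $\operatorname{ad}a$ as $T^sf(T)$ with $f(0)\ne0$. If all nonsingular equations are solvable, then $f(\operatorname{ad}a)$ is surjective. If $F$ is algebraically closed, this already follows from the surjectivity of the operators $1+\lambda\operatorname{ad}a$. In both cases $(\operatorname{ad}a)^s=0$, and $L$ is nilpotent by Engel's theorem.

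Conversely, nonsingular equations are solvable in nilpotent algebras [BO23]. ∎

## References

[Am56] S. A. Amitsur, Algebras over infinite fields, Proc. Amer. Math. Soc., 7 (1956), 35–48.

[BO23] Yu. Bahturin, A. Olshanskii, Nilpotent algebras, implicit function theorem, and polynomial quasigroups, J. Algebra, 632 (2023), 154–193.

[BDM83] G. Baumslag, E. Dyer, C. F. Miller III, On the integral homology of finitely presented groups, Topology, 22 (1983), 27–46.

[Bre07] E. Breuillard, On uniform exponential growth for solvable groups, Pure Appl. Math. Q., 3 (2007), 949–967. arXiv:math/0602076

[Bro84] S. D. Brodskii, Equations over groups, and groups with one defining relation, Siberian Math. J., 25 (1984), 235–251.

[FZ26] F. Fournier-Facio, M. C. B. Zaremsky, Finiteness properties and Higman's rope trick. arXiv:2607.21727

[GR62] M. Gerstenhaber, O. S. Rothaus, The solution of sets of equations in groups, Proc. Nat. Acad. Sci. USA, 48 (1962), 1531–1533.

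[Gr78] J. R. J. Groves, Soluble groups with every proper quotient polycyclic, Illinois J. Math., 22 (1978), 90–95.

[Hi61] G. Higman, Subgroups of finitely presented groups, Proc. Roy. Soc. London Ser. A, 262 (1961), 455–475.

[HNN49] G. Higman, B. H. Neumann, H. Neumann, Embedding theorems for groups, J. London Math. Soc., 24 (1949), 247–254.

[Ho82] J. Howie, On locally indicable groups, Math. Z., 180 (1982), 445–461.

[KMO26] A. A. Klyachko, M. A. Mikheenko, A. Yu. Olshanskii, Solvability of unimodular equations in groups and Lie algebras. arXiv:2608.28045

[KLM88] P. H. Kropholler, P. A. Linnell, J. A. Moody, Applications of a new K-theoretic theorem to soluble group rings, Proc. Amer. Math. Soc., 104 (1988), 675–684.

[La60] S. Lang, Integral points on curves, Publ. Math. IHÉS, 6 (1960), 27–43.

[Mi58] K. A. Mihailova, The occurrence problem for direct products of groups [in Russian], Dokl. Akad. Nauk SSSR, 119 (1958), 1103–1105.

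[M26] M. A. Mikheenko, Groups which do not remain metabelian under solving some unimodular equations. arXiv:2612.10742

[No87] M. V. Nori, On subgroups of $\mathrm{GL}_n(\mathbb F_p)$, Invent. Math., 88 (1987), 257–275.

[OOS09] A. Yu. Olshanskii, D. V. Osin, M. V. Sapir, Lacunary hyperbolic groups, Geom. Topol., 13 (2009), 2051–2140.

[OS02] A. Yu. Olshanskii, M. V. Sapir, Non-amenable finitely presented torsion-by-cyclic groups, Publ. Math. IHÉS, 96 (2002), 43–169.

[Sh67] A. L. Shmel'kin, Complete nilpotent groups [in Russian], Algebra i Logika, 6:2 (1967), 111–114.

[Th68] J. G. Thompson, Nonsolvable finite groups all of whose local subgroups are solvable, Bull. Amer. Math. Soc., 74 (1968), 383–437.

[We84] B. Weisfeiler, Strong approximation for Zariski-dense subgroups of semi-simple algebraic groups, Ann. of Math., 120 (1984), 271–315.

[Ze83] E. I. Zelmanov, Lie algebras with an algebraic adjoint representation, Mat. Sb., 121:4 (1983), 545–561.

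[Ze17] E. Zelmanov, Lie algebras and torsion groups with identity, J. Comb. Algebra, 1 (2017), 289–340. arXiv:1604.05678
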